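# Codes defined by forms of degree $d$ on Grassmann varieties and Serre's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the code $C_d(\ell,m)$ obtained by evaluating the forms of degree $d$ in the Plücker coordinates at the rational points of the Grassmann variety $G(\ell,m)$ over $\mathbb F_q$. Its minimum distance is given by Serre's inequality when $\ell=1$, and by Nogin's theorem when $d=1$.

We prove that for $q\ge 64$, in any characteristic, for all $\ell,m$ and all $2\le d\le q$, the minimum distance is
$$(q-d+1)\,q^{\ell(m-\ell)-1}\prod_{i=2}^{\min(\ell,m-\ell)}(1-\kappa q^{-i}).$$
Here $\kappa=1$, except in the single degree $d=\sqrt q+1$, where $\kappa=\sqrt q$ and the minimum is reached by a hermitian hypersurface. For $q<64$ we prove the same formula when $d=2$, $d\le\sqrt q$ or $d=\sqrt q+1$.

**Keywords:** functional codes, Grassmann variety, Serre's inequality, Baer subgeometry, weight.

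**Mathematics Subject Classification:** 14G15, 14M15, 94B27

## 1 Introduction

Serre [12] and Sørensen [13] found the largest number of rational points of a hypersurface of degree $d\le q$ in a projective space. This gives the minimum distance of the projective Reed–Muller codes.

The same question can be asked on a Grassmann variety. Its hyperplane sections lead to the Grassmann codes of Ryan [11], whose minimum distance was found for every $q$ by Nogin [10]. Their second weight is treated in [4], and their affine analogue in [1].

Can, Joshua and Ravindra [2], [3] studied the codes of higher degree. They computed the dimension and gave estimates for the minimum distance. Quadratic sections of the Klein quadric $G(2,4)$ fall under the work of Edoukou, Hallez, Rodier and Storme [8]. To our knowledge the exact minimum distance has otherwise remained open for $d\ge2$ and $2\le \ell\le m-2$.

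Our purpose is to determine it in the whole range $d\le q$. As in Serre's theorem, a pencil of hyperplanes is extremal in general. However, in degree $\sqrt q+1$ the pencil is beaten by the hypersurface of subspaces meeting their conjugate. Our proof covers all pairs $(q,d)$ except finitely many, all with $q<64$. We do not settle these pairs, and we do not classify the words of minimum weight.

Sections 2 and 3 fix the notation, recall the results we use, and give the extremal codewords. Section 4 introduces the forms obtained by differentiating a Plücker form, and bounds their number of base points. Section 5 proves the lower bound, case by case. Section 6 gives the parameters of the codes.

## 2 Notations

The field $\mathbb F_q$ has characteristic $p$. Vectors and subspaces are rational over $\mathbb F_q$ unless we say otherwise. A polynomial *vanishes on a subspace* if its restriction is the zero polynomial.

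Let $V$ have dimension $m=\ell+k$, with $\ell,k\ge 1$, and let $2\le d\le q$. We put
$$n=d-1,\qquad t=q-n,\qquad \gamma=\frac{n-1}{qt},\qquad \theta_j=\prod_{i=1}^j(1-q^{-i}).$$
We put $\kappa=n$ if $n^2=q$, and $\kappa=1$ otherwise. Finally,
$$W(\ell,k)=t\,q^{\ell k-1}\prod_{i=2}^{\min(\ell,k)}(1-\kappa q^{-i}),\qquad 
\Pi_j(c)=\prod_{i=1}^j(1-q^{-i})(1-cq^{-i-1}).$$

## 3 Codes defined by forms on Grassmann varieties

**Definition 3.1.** A *Plücker form* of degree $d$ on $G(\ell,V)$ is a polynomial $f(v_1,\dots,v_\ell)$ which is a form of degree $d$ in the maximal minors of the matrix with rows $v_i\in V$. Its weight $\mathrm{wt}(f)$ is the number of $\ell$-dimensional subspaces on whose bases $f\neq0$. The code $C_d(\ell,m)$ is obtained by evaluating these forms at one basis of each subspace.

By the first fundamental theorem of invariant theory [5], the Plücker forms are exactly the polynomials which are multiplied by $(\det A)^d$ under a change of basis $A\in GL_\ell$. The isomorphism $U\mapsto U^\perp$ carries $f$ to a Plücker form $f^*$ on $G(k,V^*)$ of the same degree and weight.

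### 3.1 Polynomials on an affine space

**Theorem 3.2.** *Let $F\ne0$ be a polynomial of degree $e$ in $k$ variables.*

*(a) [7] The sum of the multiplicities of $F$ at the points of $\mathbb F_q^k$ is at most $eq^{k-1}$.*

*(b) [12], [13] If $F$ is homogeneous, $k\ge2$ and $1\le e\le q$, then $F$ has at most $eq^{k-1}-(e-1)q^{k-2}$ zeros in $\mathbb F_q^k$.*

*(c) [6], [9] If $e=n$ and $k\geq 2$, then $F$ is non-zero at $tq^{k-1}$ points or more. If moreover its part of degree $n$ is not a multiple of the $n$-th power of a linear form, then $F$ is non-zero at $(1+\gamma)tq^{k-1}$ points or more.*

In (c) we have combined two results on the Reed–Muller code of order $n$. Its minimum weight words are products of $n$ parallel linear factors [6]. For $n\ge2$, its second weight is $(t+1)(q-1)q^{k-2}$ [9].

### 3.2 Two families of codewords

Suppose $\ell\le k$.

**(i) A pencil of hyperplanes.** Let $\pi,\pi'$ be the minors on two disjoint sets of columns, and let $\lambda_1,\dots,\lambda_{d-2}\in\mathbb F_q^*$ be distinct. The weight of $\pi\pi'\prod_i(\pi'-\lambda_i\pi)$ counts the matrices $(I\,|\,A\,|\,B)$ for which $\det A$ takes one of $t$ given non-zero values. It equals
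$$tq^{\ell k-1}\prod_{i=2}^\ell(1-q^{-i}).$$

**(ii) A hermitian hypersurface.** Let $q=n^2$. Let $M$ consist of the first $2\ell$ columns, and let $\overline M$ be its conjugate over $\mathbb F_n$. By Laplace expansion, $\det\binom{M}{\overline M}$ is a Plücker form of degree $d$.

Write $M=M_0+\omega M_1$, where $(1,\omega)$ is a basis of $\mathbb F_q$ over $\mathbb F_n$. The form is non-zero exactly when $\binom{M_0}{M_1}\in GL_{2\ell}(\mathbb F_n)$. Its weight is therefore
$$\frac{q^{\ell k}}{\theta_\ell}\prod_{i=1}^{2\ell}(1-n^{-i})=tq^{\ell k-1}\prod_{i=2}^\ell(1-nq^{-i}).$$

Thus $W(\ell,k)$ is always the weight of a codeword.

## 4 Forms on flags and their base points

Let $H$ have dimension $j+k$. We write $T=(v_1,\dots,v_j)\in H^j$, and $\langle T\rangle$ for the span of $T$.

**Definition 4.1.** Let $1\le e+e'\le q$. A *form of level $j$ and type $(e,e')$* on $H$ is a polynomial $g(T,x)$ which is homogeneous of degree $e'$ in $x\in H$, is unchanged by $x\mapsto x+sv_i$, and satisfies
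$$g(AT,x)=(\det A)^{e+e'}g(T,x)\qquad(A\in GL_j).$$

The *contraction* $g_v$, obtained by fixing $v_1=v\neq0$, is a form of the same type and of level $j-1$ on $H/\langle v\rangle$. We call $v$ a *base point* if $g_v=0$. The set of base points, with $0$ included, is denoted by $Y(g)$, or simply $Y$.

The *multiplicity* $\mu(z)$ is the order of $g$ at $v_1=z$, the other variables being indeterminates.

We call $T$ *good* if $g(T,\cdot)\ne0$. The proportion of good $T$ in $H^j$ is denoted by $P(g)$, or $P$.

A non-zero form has a good $T$, by Theorem 3.2(b) applied to each $v_i$ in turn. If $T$ is good, then $\langle T\rangle\cap Y=\{0\}$.

**Lemma 4.2.** *Let $j\ge1$, let $U\subset H$ have dimension $j+1$, and put $\eta=\det(T,\cdot)\in U^*$ for $T\in U^j$. On $U$ we have*
$$g(T,x)=\eta(x)^{e'}\varphi(\eta),$$
*where $\varphi$ is a form of degree $e$. For $0\ne z\in U$, the form $\varphi$ is divisible by $\eta(z)^{\mu(z)}$.*

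**Proof.** By [5], the restriction is a polynomial in $\eta$ and $x$. It depends on $x$ only modulo $\ker\eta$, so it is $\eta(x)^{e'}$ times a rational function of $\eta$. This function is a polynomial by Gauss's lemma.

For general $u,v_2,\dots,v_j\in U$, the choice $v_1=z+\varepsilon u$ gives a line in $U^*$ which crosses the hyperplane $\eta(z)=0$ at a general point. This proves the divisibility. ∎

The lemma also holds over extensions of $\mathbb F_q$. It shows that a Plücker form of degree $d$ in $\ell$ vectors is the same as a form of level $\ell-1$ and type $(0,d)$. It is also a form of level $\ell$ and type $(d,0)$.

**Lemma 4.3.** *Let $j\ge1$, let $T$ be good, and view $G=g(T,\cdot)$ as a form on $H/\langle T\rangle$. For $x\notin\langle T\rangle$,*
$$\sum_{z\in x+\langle T\rangle}\mu(z)\le e+\mathrm{mult}_xG. \tag{4.1}$$
*Consequently, for $g\ne0$,*
$$|Y(g)|\le eq^k+e'q^{k-1}. \tag{4.2}$$

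**Proof.** Let $i=\mathrm{mult}_xG$. Choose $u$, over $\overline{\mathbb F}_q$, such that the coefficient of $\varepsilon^i$ in $g(T,x+\varepsilon u)$ is non-zero. As a polynomial in $(T,x)$, this coefficient has type $(e+i,e'-i)$, and its multiplicities are at least those of $g$.

Apply Lemma 4.2 to it on $\langle T,x\rangle$. The vectors of $x+\langle T\rangle$ are pairwise non-proportional, so we obtain (4.1). Summing over the non-zero cosets and using Theorem 3.2(a) gives
$$|Y|\le 1+e(q^k-1)+e'(q^{k-1}-1).\qquad∎$$

From now on the important type is $(1,n)$. Applying (4.2) to successive contractions of a non-zero form of this type, we get
$$P(g)\ge\prod_{i=1}^j(1-q^{-i}-nq^{-i-1}). \tag{4.3}$$

**Definition 4.4.** Let $g\ne0$ have type $(1,n)$. A good $T$ is *pure* if $g(T,\cdot)$ is a multiple of $\beta^n$ for a linear form $\beta$, and we then put $B_T=\ker\beta$. Otherwise $T$ is *mixed*. The proportion of mixed $T$ in $H^j$ is $P'(g)$, or $P'$.

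The set $Y$ is *small* if $|Y|\le q^k+q^{k-1}-q^{k-1-j}$, and *large* otherwise.

Thus $Y$ is small when its complement has density at least $(1-q^{-j})(1-q^{-j-1})$. The numbers $P(g)$ and $P'(g)$ are the averages of $P(g_v)$ and $P'(g_v)$ over $v\in H$, base points contributing $0$.

**Lemma 4.5.** *Let $T$ be pure and $B=B_T$. Then $|Y\setminus B|\le q^k-q^{k-1}$. If $k\ge2$ and $Y$ is large, then $g$ vanishes on $B$.*

**Proof.** By (4.1), a coset of $\langle T\rangle$ outside $B$ contains at most one base point. If $Y$ is large, it follows that
$$|Y\cap B|>2q^{k-1}-q^{k-2}\ge q^{k-1}+nq^{k-2}.$$
By (4.2), the restriction of $g$ to $B$ must be zero. ∎

## 5 Resolution of the problem for $2\le d\le q$

### 5.1 Reduction to forms of type $(1,n)$

Let $f\neq0$ be a Plücker form of degree $d$ on $G(\ell,V)$, with $\ell\ge2$. Suppose that $f$ vanishes on a hyperplane $H=\ker h$. Choose $w\notin H$ and put $j=\ell-1$. For $T\in H^j$ and $x\in H$, write
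$$f(T,x+\varepsilon w)=\varepsilon\, g(T,x)+O(\varepsilon^2).$$
Then $g$ has level $j$ and type $(1,n)$, and $Y(f)\cap H\subset Y(g)$. We call $h$ *simple* if $g\ne0$, and *multiple* otherwise.

**Lemma 5.1.** *Let $\ell,k\ge2$.*

*(a) If $h$ is simple, then $\mathrm{wt}(f)\ge tq^{\ell k-1}\big(P(g)+\gamma P'(g)\big)/\theta_{\ell-1}$.*

*(b) If at least $q^\ell-1$ non-zero $h$ are multiple, then $\mathrm{wt}(f)\ge tq^{\ell k-1}$.*

**Proof.** (a) A subspace not contained in $H$ can be written $\langle T,x+w\rangle$, with $\langle T\rangle\subset H$ and $x\in H/\langle T\rangle$ uniquely determined. If $T$ is good, then $x\mapsto f(T,x+w)$ has degree $n$ and leading part $g(T,\cdot)$. There are $Pq^{jk}/\theta_j$ good subspaces $\langle T\rangle$, and $P'q^{jk}/\theta_j$ of them are mixed. Theorem 3.2(c) gives the bound.

(b) If $h$ is multiple, the hypersurface $f=0$ is singular along $G(\ell,\ker h)$. Hence $h$ has multiplicity at least $2$ for $f^*$.

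Regard $f^*$ as a form of level $k-1$ and type $(0,d)$. By (4.2),
$$P(f^*)\ge\prod_{i=1}^{k-1}(1-dq^{-i-1})\ge\theta_{k-1}.$$
For a good $T$, consider the form $F=f^*(T,\cdot)$ in $\ell+1$ variables. Its multiplicities at non-zero points add up to at most $d(q^\ell-1)$. By (4.1), a coset containing $i\ge1$ multiple $h$ has multiplicity at least $2i\ge i+1$.

So $F$ has at most $n(q^\ell-1)$ non-trivial zeros, and is non-zero with probability at least $t/q$. Therefore $\mathrm{wt}(f)\ge (t/q)\,\theta_{k-1}q^{\ell k}/\theta_k\ge tq^{\ell k-1}$. ∎

We are thus led to prove, for every non-zero $g$ of level $j$ and type $(1,n)$, with $k\ge2$, the inequality
$$P(g)+\gamma P'(g)\ge\Pi_j(\kappa). \tag{5.1}$$
It is trivial for $j=0$. **When $Y$ is small, it follows by averaging from the same inequality for the non-zero contractions.** When $Y$ is large, the mixed $T$ must compensate for the extra base points.

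### 5.2 The cases $n=1$ and $n^2=q$

We call $g$ *additive* if it is a combination of the $n$-th powers of the coordinates of $x$. We call a Plücker form of degree $d$ *sesquilinear* if, in the coordinates $y_a$ of $v_1$, it is a combination of the monomials $y_ay_b^n$. Both conditions are automatic for $n=1$.

**Lemma 5.2.** *(a) A non-zero sesquilinear form $f$ on $G(\ell,\ell+k)$, with $k\ge0$, satisfies*
$$|Y(f)|\le q^k+n(q^k-q^{k-\ell}).$$

*(b) A non-zero additive form $g$ of level $j\geq1$, with $k\ge1$, satisfies*
$$|Y(g)|\le q^k+n(q^{k-1}-q^{k-1-j}).$$

**Proof.** We prove both statements by induction on the dimension of the space.

(b) Write $g=\sum c_a(T)x_a^n$. Since $g(T,v_1)=0$, we have $\sum c_ay_a^n=0$. Hence each monomial of each $c_a$ is divisible by some $y_b^n$, and the $c_a$ are sesquilinear.

A good $T$ is pure. Let $B=B_T$ and $u\notin B$. Then $g(\cdot,u)$ is a non-zero sesquilinear form on $G(j,B)$, and its base points include $Y\cap B$. Statement (a) and Lemma 4.5 give the bound.

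(a) The case $k=0$ is trivial, and $\ell=1$ is Theorem 3.2(b). Let $\ell\ge2$.

The points of multiplicity at least $2$ form a subspace. Indeed, they are defined by semilinear equations if $n>1$, and are the common singular points of a family of quadrics if $n=1$. This subspace has dimension at most $k$. So we may assume that some $z$ has multiplicity $1$.

Choose $T\in V^{\ell-1}$ such that $f(T,\cdot)$ has a non-zero differential at $z$. The kernel $H$ of this differential contains $U=\langle T,z\rangle$. For $x\notin H$, the restriction of $f$ to $\langle U,x\rangle$ is non-zero and has $z$ as a base point. By Lemma 4.2, the coset $x+U$ contains at most $n$ base points. Thus
$$|Y(f)\setminus H|\le n(q^k-q^{k-1}).$$

It remains to show that $|Y(f)\cap H|\le q^k+n(q^{k-1}-q^{k-\ell})$. If $f$ vanishes on $H$, the form $g$ of 5.1 is non-zero and additive, and this is (b). Otherwise (a), applied on $H$, gives the smaller bound $q^{k-1}+n(q^{k-1}-q^{k-1-\ell})$. ∎

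**(i) $g$ is additive.** Its contractions are additive too. Lemma 5.2(b) gives $P\ge\Pi_j(n)=\Pi_j(\kappa)$.

**(ii) $g$ is not additive.** Then $n=\sqrt q\ge2$. Some monomial in $x$ other than the $x_a^n$ has a coefficient $c(T)\ne0$, which is a Plücker form of degree $d$. Every $T$ with $c(T)\ne0$ is mixed. By (4.2) and Theorem 3.2(b),
$$\gamma P'\ge\gamma\,\frac{t(q-1)}{q^2}\prod_{i=2}^j(1-dq^{-i})\ge\frac{(n-1)(q-1)}{q^3}\Big(1-\frac d{q(q-1)}\Big).$$
By (4.3),
$$\Pi_j(n)-P\le\sum_{i\ge1}nq^{-2i-1}=\frac n{q(q^2-1)}.$$
The quotient of the first bound by the second is
$$\Big(1-\frac1n\Big)(q-1)\Big(1-\frac1{q^2}\Big)\Big(1-\frac d{q(q-1)}\Big)\ge\frac12\cdot3\cdot\frac{15}{16}\cdot\frac34>1.$$
So (5.1) holds in both cases.

### 5.3 The form $g$ is divisible by a determinant

**Proposition 5.3.** *Let $q\ge4$ and $n\ge2$. Let $K\subset H$ have dimension $k$, and let $\pi(T)$ be the determinant of $T$ in $H/K$. If $g=\pi g'\ne0$, then $P+\gamma P'\ge\Pi_j(1)$.*

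**Proof.** Here $g'$ is a Plücker form of degree $n$ in $j+1$ vectors, and $Y=K\cup Y(g')$. The non-zero contractions of $g$ have the same shape. By induction we may therefore assume that $Y$ is large.

Put $\tilde P=P/\theta_j$ and $\tilde P'=P'/\theta_j$. These are the proportions of good and mixed $T$ among those with $\pi(T)\ne0$. We use two observations.

*First, $Y(g')$ has density at most $nq^{-j-1}$ in $H\setminus K$.* The affine hyperplanes $\alpha=1$, with $0\neq\alpha\in K^\perp$, cover $H\setminus K$ uniformly. For each $\alpha$, choose $T$ in $\ker\alpha$ which is good for $g'$. Then apply (4.1), and Theorem 3.2(a) on the affine hyperplane $\alpha=1$ of $H/\langle T\rangle$.

*Secondly, the span $S$ of $Y(g')$ has dimension at least $k$.* Otherwise $|S\setminus K|\le q^{k-1}(1-q^{-j})$ and $Y$ is small. Moreover, a pure $T$ satisfies $\langle T\rangle+S\subset B_T\ne H$.

**(i) $j=1$.** We have $\tilde P\ge1-n/q^2$. If $S=H$, every good vector is mixed. If $S$ is a hyperplane, then $S\ne K$ and every vector outside $S\cup K$ is mixed. In both cases $\tilde P'\ge1-1/q$. Hence
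$$\tilde P+\gamma_1\tilde P'\ge1-q^{-2},\qquad\text{where }\gamma_1=\frac{n-1}{q(q-1)}\le\gamma. \tag{5.2}$$
This inequality is also true when $Y$ is small.

**(ii) $j\ge2$.** Averaging (5.2) over the contractions of level one gives
$$\tilde P+\gamma_1\tilde P'\ge(1-q^{-2})\prod_{i=2}^j(1-nq^{-i-1})\ge\frac{\Pi_j(1)}{\theta_j}-\frac{n-1}{q^2(q-1)}.$$
Since $\gamma-\gamma_1=(n-1)^2/(q(q-1)t)$, it suffices to prove $\tilde P'\ge t/(q(n-1))$.

The complement of two subspaces of codimension $i$ has density at least $(1-q^{-i})^2$. So a proportion at least $\theta_j$ of the complements of $K$ are also complements of a fixed $k$-dimensional subspace of $S$. None of these is pure. Thus
$$\tilde P'\ge\theta_j-(1-\tilde P)\ge1-\frac{q+n}{q(q-1)}.$$
For $n=2$ this is at least $1-2/q=t/q$, because $q\ge4$. For $n\ge3$ it is at least $1-3/q\ge t/q$. ∎

### 5.4 The case $3\le d\le\sqrt q$

Suppose that $Y$ is large. We show that Proposition 5.3 applies.

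Take a good $T$. There is $z\in Y$ with $g(T,z)\ne0$, since otherwise (4.1) gives $|Y|\le2nq^{k-1}<q^k$. By Lemma 4.2, on every $(j+1)$-dimensional subspace through $z$,
$$g=\text{constant}\cdot\eta(x)^n\eta(z). \tag{5.3}$$
Hence $g(\cdot,z)$ is a non-zero Plücker form of degree $d$ on $G(j,H/\langle z\rangle)$. Its base points include the image of $Y$. By (4.2), $Y$ meets at most $dq^{k-1}$ cosets of $\langle z\rangle$.

Let $K$ be the subspace of those $v$ for which the derivative of $g(z+sv,v_2,\dots,v_j,x)$ at $s=0$ is the zero polynomial. Formula (5.3) on $\langle T,z\rangle$ shows that $K\cap\langle T\rangle=0$. So $\dim K\le k$.

The polynomial $g(v+sz,v_2,\dots,v_j,x)$ has degree at most $n$ in $s$, and it can vanish identically only if $v\in K$. Therefore $|Y\setminus K|\le ndq^{k-1}$. As $d^2\le q$, we get
$$|Y\cap K|>(q-nd)q^{k-1}\ge dq^{k-1}.$$
So $\dim K=k$, and by Theorem 3.2(a) the form $g$ vanishes identically for $v_1\in K$. It then vanishes on the irreducible hypersurface $\pi(T)=0$, and is divisible by $\pi$. This proves (5.1), by induction on $j$.

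### 5.5 The case $q\ge64$, $n\ge8$ and $n^2\ne q$

For $E\subset H^*$ of dimension $j+1$, let $\lambda_E(T,x)$ be the determinant of a basis of $E$ evaluated on $(T,x)$.

**Definition 5.4.** A non-zero $g$ is *special* if $g=c(T)\lambda_E(T,x)^n$, where $c$ is a Plücker form of degree $1$ (a constant if $j=0$).

A special form determines $E$. Its base points form the union of the two subspaces $Y(c)$ and $E^\perp$, of codimensions at least $j$ and $j+1$. So $Y$ is small. A non-zero contraction $g_v$ is again special, with space $E\cap v^\perp$.

#### 5.5.1 Full hyperplanes at level one

In 5.5.1 and 5.5.2 we have $j=1$. We write $g(v,x)$, and subscripts denote coordinates.

Let $B=\ker\beta$ be a hyperplane such that $g$ does not vanish on $B\times H$. The *order* of $B$ is the exponent of $\beta(x)$ in this restriction. We call $B$ *full* if its order is $n$, that is, if $g=c(v)\beta(x)^n$ on $B\times H$. A full hyperplane contains good vectors, and they are all pure. Let $b$ be the number of full hyperplanes.

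**Lemma 5.5.** *Suppose that $g$ is not special. Then $b\le q^{2/3}+q^{1/3}+1$. If $Y$ is large, then either $b\le\sqrt n+1$, or*
$$q=s^2,\qquad n>s,\qquad b\le s+1,\qquad |Y|\le q^k+s(q^{k-1}-q^{k-2}) \tag{5.4}$$
*for an integer $s$.*

**Proof.** We may assume $b\ge3$. Let $(\Delta_1,\Delta_2,\Delta_3)$ be the cross product of $(v_1,v_2,v_3)$ and $(x_1,x_2,x_3)$.

**(i) Three full hyperplanes are independent.** Take them to be $v_i=0$, for $i=1,2,3$. Decompose $g$ according to its total degrees $\alpha_i$ in the pairs $(v_i,x_i)$. Each component has type $(1,n)$, and its restriction to $v_i=0$ is divisible by $x_i^n$. So, for each $i$, either $v_i$ divides the component or $\alpha_i=n$.

The total degree is $2n+1$, so $\alpha_i=n$ for at most two indices. By Lemma 4.2, at most one $v_i$ divides a non-zero component. The component is therefore a multiple of some $v_i\Delta_i^n$, and
$$g=a_1v_1\Delta_1^n+a_2v_2\Delta_2^n+a_3v_3\Delta_3^n.$$
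At most one $a_i$ is zero, because $g$ is not special. The equation $\beta$ of any full hyperplane involves only the first three coordinates.

*Suppose that $n$ is not a power of $p$.* Choose $0<i<n$ with $\binom ni\ne0$ in $\mathbb F_q$. On a fourth full hyperplane, the coefficient of $x_1^ix_2^{n-i}$ gives
$$\pm a_3v_3v_2^iv_1^{n-i}=c(v)\beta_1^i\beta_2^{n-i},$$
and likewise for each permutation of the indices. If one of $\beta_1,\beta_2,\beta_3$ is zero, then two of $a_1,a_2,a_3$ are zero. If none is zero, then $v_1,v_2,v_3$ are pairwise non-proportional on the hyperplane, and unique factorization gives $1=i=n-i$. Both conclusions are impossible, so $b=3\le\sqrt n+1$.

*Suppose that $n$ is a power of $p$.* Put $\mathbb F_{q_0}=\mathbb F_q\cap\mathbb F_n$. Since $n<q$ and $n^2\ne q$, we have $q_0^3\le q$. Now $g$ is the determinant with rows $(a_iv_i)$, $(v_i^n)$, $(x_i^n)$.

A base point therefore satisfies $a_iv_i=\rho v_i^n$ for $i=1,2,3$ and some $\rho$. A full hyperplane satisfies $a_i\beta_i^n=\rho\beta_i$ for some $\rho$, because $g$ vanishes on $B\times B$. In either system, the ratio of two non-zero coordinates has at most $q_0-1$ possible values. Hence each system has at most
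$$3+3(q_0-1)+(q_0-1)^2=q_0^2+q_0+1\le q+1$$
solutions in the projective plane. This bounds $b$. It also gives $|Y|\le q^k$, so $Y$ is not large.

**(ii) All the full hyperplanes lie in a pencil.** Take three of them to be $v_1=0$, $v_2=0$ and $v_2=v_1$. On the plane spanned by $(1,0,y)$ and $(0,1,y')$, Lemma 4.2 gives
$$g=(Av_1+A'v_2)\Delta_3^n,$$
where $A,A'$ are polynomials in the vectors $y,y'$.

If $v_2=\tau v_1$ is full, then $A+\tau A'=c(1,\tau,y+\tau y')$ depends only on $y+\tau y'$. Thus $A=A(y)$, and similarly $A'=A'(y')$. The case $\tau=1$ shows that
$$L=A-A(0)=A'-A'(0)$$
is an additive polynomial.

When $v_1=v_2=0$, the form $g(v,\cdot)$ is a multiple of both $x_1^n$ and $x_2^n$, so it is zero. Hence $v_1$ divides the form $c$ attached to $v_2=0$, and $\deg L\le n$. If $L$ were linear or zero, $g$ would be special. So $D=\deg L$ is a power of $p$ with $1<D\le n$. Put $\mathbb F_{q_0}=\mathbb F_q\cap\mathbb F_D$, a proper subfield of $\mathbb F_q$.

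Suppose that $v_2=\tau v_1$ is full, or contains a base point with $v_1=1$. Then, for some $y$, the polynomial $A(y-\tau y')+\tau A'(y')$ does not depend on $y'$. So $L(\tau y')=\tau L(y')$, and $\tau\in\mathbb F_{q_0}$.

It follows that $b\le q_0+1\le\sqrt q+1$, and that $Y$ lies in $q_0+1$ hyperplanes of the pencil. Each of them contains at most $(q-1)Dq^{k-2}$ base points outside $v_1=v_2=0$, by Theorem 3.2(a). If $Y$ is large, this forces $(q_0+1)D>q$.

Now $D$ is a power of $q_0$. If $D\ge q_0^2$, then $b\le\sqrt n+1$. If $D=q_0$, then $q=q_0^2$, and $n>q_0$ because $n^2\ne q$. Lemma 4.5, applied to a full hyperplane, then gives the last inequality of (5.4). ∎

#### 5.5.2 The mixed vectors at level one

We put
$$n'=\frac{nq}{q-1},\qquad b_0=\max(b,1),\qquad Q=1-\frac{b_0+1}q.$$
We define $u$ by $|Y|=q^k+(u+1)q^{k-1}-q^{k-2}$, and put $\xi=u/(n-1)$. Then $P=\Pi_1(1)-u/q^2$, and $Y$ is large exactly when $u>0$.

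**Lemma 5.6.** *Suppose that $g$ vanishes on $B_v\times B_v$ for every pure $v$. Then*
$$P'\ge\frac{Qt}{t+3n'}. \tag{5.5}$$
*If $Y$ is large and some vector is pure, then $\xi\le1$ and*
$$P'\ge\frac{Qt}{t+(1-\xi)n'}. \tag{5.6}$$

**Proof.** The good vectors lying on no full hyperplane have density at least $Q$. For $b=0$ this follows from (4.3). For $b\ge1$, Lemma 4.5 gives density at least $(1-1/q)^2$ outside one full hyperplane, and each further one removes at most $1/q$.

Let $\mathcal B$ be the set of those hyperplanes $B_v$, with $v$ pure, which are not full. Let $B\in\mathcal B$ have order $e=e_B$, so that $1\le e\le n-1$. Divide $g$ on $B\times H$ by $\beta(x)^e$, and then restrict $x$ to $B$. We obtain a non-zero form $g_B$ of type $(1+e,n-e)$ on $B$. By (4.2),
$$|Y(g_B)|\le(1+e)q^{k-1}+(n-e)q^{k-2}.$$
So at least $t(q-1)q^{k-2}$ vectors $v\in B$ lie outside $Y(g_B)$. For each of them, $\beta$ has exponent exactly $e$ in $g(v,\cdot)$, and $v$ is mixed.

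Let $M$ be the number of mixed vectors. Since $g(v,\cdot)$ has degree $n$, double counting gives
$$q^{k-1}\sum_{B\in\mathcal B}e_B\le\frac{n'}t\,M.$$
The pure $v$ with $B_v=B$ belong to $Y(g_B)$, so there are at most $3e_Bq^{k-1}$ of them. Hence $Q\le(1+3n'/t)P'$, which is (5.5).

Now let $Y$ be large. For any pure $v$, Lemma 4.5 and Theorem 3.2(b) give
$$(u+2)q^{k-1}-q^{k-2}\le|Y\cap B_v|\le dq^{k-1}-nq^{k-2}.$$
Thus $\xi\le1$. For $B\in\mathcal B$, the set $Y\cap B$ lies in $Y(g_B)$ and contains no pure vector. Subtracting it, the number of pure $v$ with $B_v=B$ is at most
$$(e_B-u)q^{k-1}\le(1-\xi)e_Bq^{k-1}.$$
This gives (5.6). ∎

We put $\sigma=1-4/q$ if $n<q/2$, and $\sigma=3/4$ if $n\ge q/2$.

**Proposition 5.7.** *Every non-zero $g$ of level one satisfies $P+\sigma\gamma P'\ge\Pi_1(1)$.*

**Proof.** We may assume that $Y$ is large, so $g$ is not special. We must prove $\sigma\gamma P'\ge u/q^2$.

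Suppose first that no vector is pure. Then $P'=P\ge1-2/q$ and $u\le n-1+1/q$, by (4.2). Since $\sigma(q-2)\ge t+2$, the inequality follows.

Otherwise Lemmas 4.5 and 5.6 apply, and it suffices to show that
$$\Phi:=\xi\big(t+(1-\xi)n'\big)\le\sigma(q-1-b_0).$$

**(i) $n\ge q/2$.** We have
$$\Phi\le\frac{(t+n')^2}{4n'}\le\frac{(q+1)^2}{2q}\le0.52\,q.$$
Lemma 5.5 gives $b_0\le\sqrt q+1$, so $\sigma(q-1-b_0)\ge0.63\,q$.

**(ii) $n<q/2$.** Now $n'\le t$, and
$$\Phi=t-(1-\xi)(t-\xi n')\le t-(1-\xi)(t-n').$$
It suffices to prove $\Phi\le q-5-b_0$.

If $b\le\sqrt n+1$, then the integer $b_0$ is at most $n-5$, because $n\ge8$. So $\Phi\le t\le q-5-b_0$.

Otherwise (5.4) holds, with $s\ge8$ and $n\ge s+1$. Then $u\le s-1$, so $1-\xi\ge(n-s)/(n-1)\ge1/s$. Also $t-n'\ge q-2n-1\geq 0$. Hence
$$\Phi\le q-n-s+\frac{2n+1}s\le q-s-6\le q-5-b_0.\qquad∎$$

#### 5.5.3 The levels $j\ge2$

**Lemma 5.8.** *Let $g\ne0$ have level $j\ge2$. If the set $\Sigma$ of those $v$ for which $g_v$ is special has density greater than $5q^{1-j}$, then $g$ is special.*

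**Proof.** For $v\in\Sigma$, let $E_v\subset v^\perp\subset H^*$ be the $j$-dimensional space attached to $g_v$. Call $v,v'\in\Sigma$ *adjacent* if $(g_v)_{v'}\ne0$. For a fixed $v$, the non-adjacent $v'$ have density at most $q^{1-j}+q^{-j}$ in $H$.

For adjacent $v,v'$, the double contraction has space $E_v\cap v'^\perp=E_{v'}\cap v^\perp$, of dimension $j-1$. So $E_v\ne E_{v'}$, and this space is $E_v\cap E_{v'}$.

Choose two adjacent vectors, with spaces $E_1,E_2$. Their sum $E$ has dimension $j+1$. Let $\Sigma'$ consist of the $v\in\Sigma$ which are adjacent to both and lie outside $(E_1\cap E_2)^\perp$. Its density exceeds $q^{1-j}$.

For $v\in\Sigma'$, the spaces $E_1\cap v^\perp$ and $E_2\cap v^\perp$ are distinct hyperplanes of $E_v$. Hence $E_v\subset E$.

Let $z\in E^\perp$. Each coefficient of $g(T,x+sz)-g(T,x)$, as a polynomial in $x$ and $s$, is a Plücker form of degree $d$ in $T$. Its base points include $\Sigma'$, whose density exceeds $dq^{-j}$. By (4.2) this coefficient is zero.

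Thus, for general $T$, the form $g(T,\cdot)$ is invariant under translation by the hyperplane $\langle T\rangle+E^\perp$. So $g=c(T)\lambda_E^n$, and $c$ is a polynomial by Gauss's lemma. ∎

Now let $j\ge2$, and let $Y$ be large, so that $g$ is not special. We average Proposition 5.7 over the contractions of level one. By (4.2),
$$P+\sigma\gamma P'\ge\Pi_1(1)\prod_{i=2}^j(1-q^{-i}-nq^{-i-1}).$$
Therefore
$$\Pi_j(1)-P-\sigma\gamma P'\le\sum_{i\ge2}\big((n-1)q^{-i-1}+q^{-2i-1}\big)\le1.02\,\frac{n-1}{q^3}. \tag{5.7}$$

By Lemma 5.8 and (4.2), a contraction of level one is non-zero and not special with probability at least
$$1-\sum_{i\ge2}(5q^{1-i}+2q^{-i})\ge0.92.$$
Such a contraction satisfies the hypothesis of Lemma 5.6, by Lemma 4.5 applied to $g$ itself. By Lemma 5.5 it has $Q\ge1-22/64$. Hence (5.5) gives $P'\ge0.6\,t/(t+3n')$.

We have $t+3n'\le2q+1$ if $n<q/2$, and $t+3n'\le3q+1$ in all cases. So $(1-\sigma)/(t+3n')\ge1.9/q^2$, and
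$$(1-\sigma)\gamma P'\ge1.14\,\frac{n-1}{q^3}.$$
Together with (5.7), this proves (5.1) when $Y$ is large. The general case follows by induction on $j$.

### 5.6 Serre's inequality on Grassmann varieties

**Theorem 5.9.** *Let $2\le d\le q$. Suppose that $q\ge64$, or $d=2$, or $d\le\sqrt q$, or $d=\sqrt q+1$. Then every non-zero Plücker form $f$ of degree $d$ on $G(\ell,\ell+k)$ satisfies*
$$\mathrm{wt}(f)\ge W(\ell,k),$$
*and this bound is reached.*

**Proof.** Under these hypotheses (5.1) holds, by 5.2, 5.4 and 5.5. Indeed, $q\ge64$ and $d>\sqrt q$ imply $n\ge8$.

We use induction on $m=\ell+k$. By duality we may assume $\ell\le k$. The case $\ell=1$ is Theorem 3.2(b), so let $\ell\ge2$.

If some $h$ is simple, Lemma 5.1(a) and (5.1) give
$$\mathrm{wt}(f)\ge tq^{\ell k-1}\,\Pi_{\ell-1}(\kappa)/\theta_{\ell-1}=W(\ell,k).$$
If at least $q^\ell-1$ non-zero $h$ are multiple, we apply Lemma 5.1(b).

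In the remaining case, at least $q^m-q^\ell$ non-zero linear forms $h$ give a non-zero restriction of $f$ to $\ker h$. We count over hyperplanes, as in [12]. Each $\ell$-dimensional subspace is annihilated by $q^k-1$ non-zero $h$, so
$$\mathrm{wt}(f)\ge\frac{q^m-q^\ell}{q^k-1}\,W(\ell,k-1)=q^\ell\, W(\ell,k-1)\ge W(\ell,k).$$
The bound is reached by the codewords of 3.2. ∎

## 6 The parameters of the codes defined by forms of degree $d$ on Grassmann varieties

**Theorem 6.1.** *Under the hypotheses of Theorem 5.9, the code $C_d(\ell,\ell+k)$ has*
$$\text{length }\ \prod_{i=1}^{\ell}\frac{q^{k+i}-1}{q^i-1},\qquad\text{dimension }\ \prod_{a=1}^\ell\prod_{b=1}^k\frac{d+a+b-1}{a+b-1}.$$
*With $r=\min(\ell,k)$, its minimum distance is*
$$\begin{cases}(q-d+1)\,q^{\ell k-1}\displaystyle\prod_{i=2}^r(1-q^{-i})&\text{if }d\ne\sqrt q+1,\\[3mm] q^{\ell k}\displaystyle\prod_{i=1}^r\big(1-q^{1/2-i}\big)&\text{if }d=\sqrt q+1.\end{cases}$$

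**Proof.** The minimum distance is given by Theorem 5.9. In particular the evaluation map is injective. So the dimension is the classical value of the Hilbert function of the Grassmann variety (see [2]). ∎

For $r=1$ the two formulas agree, and we recover the result of Serre and Sørensen. The exceptional degree appears only when $r\ge2$.

There is no exceptional degree on the big affine cell. The next theorem extends to higher degrees the minimum distance of the affine Grassmann codes [1], which is the case $n=1$.

**Theorem 6.2.** *Let $q\ge4$ and $1\le n<q$. Let $F$ be a non-zero polynomial on $\ell\times k$ matrices which is a linear combination of products of at most $n$ minors, of any sizes. Then $F$ is non-zero on at least*
$$(q-n)\,q^{\ell k-1}\prod_{i=2}^{\min(\ell,k)}(1-q^{-i})$$
*matrices over $\mathbb F_q$, and this bound is reached.*

**Proof.** We may assume $\ell\le k$. The case $\ell=1$ follows from Theorem 3.2(a), so let $\ell\ge2$.

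The polynomial $F$ is the restriction of a Plücker form $f'$ of degree $n$ to the cell $\pi\ne0$, where $\pi$ is a Plücker coordinate. The number to be bounded is $\mathrm{wt}(\pi f')$.

The form $\pi f'$ vanishes on every hyperplane containing the $k$-dimensional space $K=Y(\pi)$. If all the $q^\ell-1$ non-zero $h\in K^\perp$ are multiple, we apply Lemma 5.1(b). Otherwise one of them is simple, and its form $g$ is divisible by the determinant of $T$ in $H/K$. We then apply Lemma 5.1(a), together with Proposition 5.3 if $n\ge2$, or 5.2(i) if $n=1$.

The pencil of 3.2(i) gives equality. ∎
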